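\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\HZ}{\operatorname{Homeo}_{\Z}(\R)}
\newcommand{\DZ}{\operatorname{Diff}^{1+\alpha}_{\Z}(\R)}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Left orderable graph manifolds and circle actions\\ with zero Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
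A standard way to left order a $3$-manifold group is to lift a circle action with zero Euler class to the line. We prove that for graph manifolds this method never fails: a closed graph manifold group is left orderable if and only if it has such an action without a global fixed point. Hence no graph manifold group is a left orderable monster, and a graph rational homology sphere is an L-space exactly when its group has no non-trivial representation into the universal cover of $\operatorname{Homeo}^+(\mathbf{S}^1)$. The corresponding smooth statement is false. We give infinitely many graph manifolds with left orderable group for which every representation into the universal cover of $\operatorname{Diff}^{1+\alpha}_+(\mathbf{S}^1)$ is trivial, for every $\alpha>0$.
\end{abstract}

\section{Introduction}

The L-space conjecture predicts which closed $3$-manifolds have a left orderable fundamental group \cite{BGW}. Much of the evidence for it comes from the circle. Let $\HZ$ be the group of increasing homeomorphisms of the line that commute with the unit translation. A circle action lifts to $\HZ$ precisely when its Euler class vanishes, and for an irreducible $3$-manifold any non-trivial lift yields a left order on the whole group \cite[Theorem 1.1]{BRW}. This is how orders are obtained from universal circles \cite{CalDun} and from representations into $\widetilde{\mathrm{PSL}}_2(\R)$ \cite{CulDun}.

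For general groups the method is incomplete. A finitely generated left orderable group need not have a circle action with zero Euler class and no global fixed point. The groups that lack one are the \emph{left orderable monsters}, whose fixed point-free actions on the line are all proximal. Navas asked whether they exist \cite{Navas}. They were constructed in \cite{MBT, HLNR}, and finitely presented ones in \cite{FLZ}. The latter are amalgamated products of two groups with infinite cyclic centers. Graph manifold groups are assembled from groups with infinite cyclic centers as well, so they are the first place to test the following question.

\begin{question}\label{q}
Let $W$ be a closed, orientable, irreducible $3$-manifold whose group is left orderable. Does $\pi_1(W)$ act on the circle with zero Euler class and no global fixed point? Can such an action be chosen to be smooth?
\end{question}

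We know no printed source for the question in this form. The first part has a positive answer when $b_1(W)>0$ and when $W$ is Seifert fibered \cite{BRW}. For graph manifolds, Boyer and Clay characterized left orderability by the existence of compatible slopes on the JSJ tori \cite{BC}. Their actions on the line are glued from actions of the pieces, and each piece has its own central element, so the construction does not provide a translation commuting with the whole group.

By a \emph{graph manifold} we mean a closed, connected, orientable, irreducible $3$-manifold with non-trivial fundamental group, all of whose JSJ pieces are Seifert fibered. Our main result answers the first part of Question~\ref{q} for all of them.

\begin{theorem}\label{thm:main}
Let $G$ be the fundamental group of a graph manifold. The following are equivalent:
\begin{enumerate}
\item $G$ is left orderable.
\item $G$ acts on the circle, preserving orientation, with zero Euler class and no global fixed point.
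\item $G$ embeds in $\HZ$, and the induced action on $\R/\Z$ has no global fixed point.
\end{enumerate}
\end{theorem}

The L-space conjecture is known for graph manifolds \cite{BC, HRRW}, so we obtain the following.

\begin{corollary}\label{cor:main}
No graph manifold group is a left orderable monster. A graph manifold that is a rational homology sphere is an L-space if and only if every homomorphism from its group to $\HZ$ is trivial.
\end{corollary}

The second part of Question~\ref{q} has a negative answer. Let $B=\langle \sigma_1,\sigma_2\mid \sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$ be the group of the trefoil complement. Its peripheral subgroup is generated by the meridian $\mu=\sigma_1$ and the central element $h=(\sigma_1\sigma_2)^3$. Take a second copy $B'$, with elements $\mu'$ and $h'$. For $k\geq 1$, gluing the two complements gives a graph manifold $W_k$ with group
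$$G_k:=\langle B,\,B'\mid \mu'=\mu^{-1},\ h'=h\mu^k\rangle .$$
Since $H_1(W_k)\cong\Z/(k+12)$, these manifolds are pairwise distinct. Write $\DZ$ for the group of $C^1$ diffeomorphisms in $\HZ$ with $\alpha$-H\"older derivative.

\begin{theorem}\label{thm:smooth}
For every $k\geq1$ the group $G_k$ is left orderable, but every homomorphism $G_k\to\DZ$ is trivial, for every $0<\alpha\leq 1$.
\end{theorem}

The closest results that we know are the following. Gao found non-L-spaces with no non-trivial representation into $\widetilde{\mathrm{PSL}}_2(\R)$ \cite{Gao}. Brittenham, Naimi and Roberts found graph manifolds that have taut foliations, but none of class $C^2$ \cite{BNR}. Baik, Kim and Koberda gave an obstruction to \emph{faithful} $C^2$ actions on compact one-manifolds \cite{BKK}. Theorem~\ref{thm:smooth} concerns all representations, into the full diffeomorphism group, in every H\"older class above $C^1$.

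To prove Theorem~\ref{thm:main} we order $G\times\Z$ so that the generator $t$ of $\Z$ is cofinal. On a Seifert piece, $t$ can be taken to act as a power of the fiber. Two things stand in the way of gluing. First, the translation numbers of adjacent fibers must be commensurable; the failure of this is what produces the monsters of \cite{FLZ}. Here it can always be arranged, by the theorem of Jankins--Neumann and Naimi. Secondly, commensurable fibers still have no common power, so the two sides disagree about $t$. We absorb the disagreement in the stabilizer of a point. Theorem~\ref{thm:smooth} shows that this second step cannot be done smoothly. The division of pieces into horizontal and vertical ones, the passage to rational slopes, and the use of the Bludov--Glass theorem to glue along tori all follow Boyer and Clay \cite{BC}.

We do not settle the first part of Question~\ref{q} for manifolds with a hyperbolic piece.

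\section{Orders, translation numbers and amalgams}

Let $z\in\HZ$ be the unit translation, and let $\tau(f)=\lim f^n(0)/n$ be the translation number. It is continuous and invariant under conjugacy. It vanishes exactly on the elements with a fixed point, and $\tau(f)>0$ implies $f(x)>x$ for all $x$. It is a homomorphism on every subgroup that preserves a probability measure on $\R/\Z$, in particular on every abelian subgroup. If $f<g$ everywhere and one of $\tau(f),\tau(g)$ is irrational, then $\tau(f)<\tau(g)$ \cite[Section 11.1]{KH}.

All orders below are total and left-invariant. We will often build them \emph{lexicographically}. If $H$ acts on a totally ordered set, preserving the order, then any order on the stabilizer of a point $p$ extends to $H$, by declaring $g$ to be positive when $gp>p$.

Let $c\succ1$ be a central element of an ordered group $H$. Call $g$ \emph{bounded by $c$} if $c^{-n}\preceq g\preceq c^n$ for some $n\geq 0$. Because $c$ is central, these elements form a subgroup, and $c$ is \emph{cofinal} if that subgroup is $H$. In this case we define the \emph{translation number of the order}, relative to $c$, by
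$$\tau_\prec(g):=\lim_{n\to\infty} \frac{m_n}{n},\qquad\text{where } c^{m_n}\preceq g^n\prec c^{m_n+1}.$$
If $H$ is countable, the dynamical realization of the order \cite{DNR} is conjugate to an embedding $H\to\HZ$ that sends $c$ to $z$ and $\tau_\prec$ to $\tau$. In particular $\tau_\prec$ is invariant under conjugacy.

A group acts on its set of orders by conjugation, and a non-empty invariant set of orders is called a \emph{normal family}.

\begin{theorem}[{Bludov--Glass \cite[Theorem A]{BG}}]\label{thm:BG}
Let $H_1,H_2$ be groups with a common subgroup $T$, and let $\mathcal N_i$ be a normal family of orders on $H_i$. Suppose that $\mathcal N_1$ and $\mathcal N_2$ have the same set of restrictions to $T$. Then any two orders in $\mathcal N_1$ and $\mathcal N_2$ that agree on $T$ have a common extension to $H_1*_TH_2$.
\end{theorem}

For a group $H$ we write $\wh H:=H\times\langle t\rangle$, where $t$ has infinite order.

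\begin{definition}
A \emph{marking} of $H$ is a finite list of subgroups $T_j\cong\Z^2$, together with non-zero homomorphisms $\tau_j:T_j\to\Q$. An order on $\wh H$ is \emph{admissible} if $t$ is positive and cofinal, and the translation number relative to $t$ restricts to $\tau_j$ on each $T_j$. The marked group $H$ is \emph{flexible} if, for each $j$, every admissible order on $\wh T_j$ extends to an admissible order on $\wh H$.
\end{definition}

Here $T_j$ is understood to be marked by $\tau_j$ alone. Extend $\tau_j$ to $\wh\tau_j:\wh T_j\to\Q$ by $\wh\tau_j(t)=1$. An order on $\wh T_j$ is admissible exactly when every element with $\wh\tau_j>0$ is positive. So admissible orders on $\wh T_j$ correspond to arbitrary orders on $\ker\wh\tau_j\cong\Z^2$.

\begin{proposition}\label{prop:glue}
Let $H_1,H_2$ be flexible marked groups that share a marked subgroup $T$, with the same homomorphism $T\to\Q$. Then $H=H_1*_TH_2$ is flexible for the union of the two markings.
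\end{proposition}

\begin{proof}
We have $\wh H=\wh H_1*_{\wh T}\wh H_2$. Let $\mathcal N_i$ be the set of admissible orders on $\wh H_i$. It is a normal family, since $t$ is central and translation numbers are invariant under conjugacy. By flexibility, both families restrict to the set of all admissible orders on $\wh T$.

Take an admissible order on $\wh T_j$, where $T_j$ is marked in $H_1$, say. Extend it to an order in $\mathcal N_1$, and choose an order in $\mathcal N_2$ that agrees with this one on $\wh T$. Theorem~\ref{thm:BG} gives a common extension to $\wh H$. The elements bounded by $t$ form a subgroup containing $\wh H_1$ and $\wh H_2$, so $t$ is cofinal. The translation number of an element of $\wh H_i$ depends only on the order on $\wh H_i$, so the extension is admissible.
\end{proof}

\section{Seifert pieces and their orders}

We call an orientable Seifert manifold a \emph{piece} if its base is a sphere with exactly three special points, each of which is a boundary component or a cone point. Its group is
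$$V=\langle h,x_1,x_2,x_3\mid h\text{ central},\ x_1x_2x_3=1,\ x_i^{a_i}=h^{b_i}\ (i\in J)\rangle .$$
Here $J\subset\{1,2,3\}$ indexes the cone points, $a_i\geq 2$, and $\gcd(a_i,b_i)=1$. For $i\notin J$, the group $T_i=\langle x_i,h\rangle\cong\Z^2$ is the corresponding peripheral subgroup. If the boundary is non-empty, then $V$ is left orderable \cite{BRW}, and so torsion-free.

For any order on $T\cong\Z^2$ there is a non-zero homomorphism $\ell:T\to\R$, unique up to a positive scalar, such that elements with $\ell>0$ are positive. We call its class up to non-zero scalars the \emph{slope} of the order. The slope is \emph{rational} if $\ell$ has non-trivial kernel.

\begin{lemma}\label{lem:dichotomy}
Fix an order on $V\neq 1$, with slopes $\ell_i$ on the subgroups $T_i$, $i\notin J$. Exactly one of the following holds.
\begin{enumerate}
\item $\ell_i(h)\neq0$ for all $i\notin J$. In this case there is an embedding $\rho:V\to\HZ$ with $\rho(h)=z$, such that $\tau\circ\rho$ is proportional to $\ell_i$ on each $T_i$.
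\item $\ell_i(h)=0$ for at least two indices $i\notin J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $V$ is torsion-free and non-trivial, $h\neq1$. Let $C$ be the subgroup of elements bounded by the positive one of $h^{\pm1}$. For $i\in J$, a power of $x_i$ lies in $\langle h\rangle$, so $x_i\in C$. For $i\notin J$, we have $x_i\in C$ if and only if $\ell_i(h)\neq0$. The relation $x_1x_2x_3=1$ shows that the number of $x_i$ outside $C$ is not one. If it is zero, then $C=V$, and we take $\rho$ to be the dynamical realization, reflected if necessary.
\end{proof}

We call the ordered piece \emph{horizontal} in the first case and \emph{vertical} in the second.

\subsection{Horizontal pieces}

A homomorphism $\rho:V\to\HZ$ with $\rho(h)=z$ is the same thing as a triple $f_1,f_2,f_3$ with $f_1f_2f_3=1$, in which $f_i$ is conjugate to the translation by $b_i/a_i$ for $i\in J$. The possible translation numbers are known.

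\begin{theorem}[{Jankins--Neumann \cite{JN}, Naimi \cite{Naimi}; see \cite[Appendix A]{BC}}]\label{thm:JN}
Let $\theta_1,\theta_2,\theta_3\in(0,1)$, $J\subset\{1,2,3\}$ and $b\in\Z$. Say that $(\theta_i)$ satisfies $(*)$ if there are coprime integers $0<A<N$ and a permutation $(A_1,A_2,A_3)$ of $(A,N-A,1)$ such that $\theta_i\leq A_i/N$ for all $i$, with strict inequality for $i\in J$. Then the following are equivalent:
\begin{enumerate}
\item There are $f_i\in\HZ$ with $\tau(f_i)=\theta_i$ and $f_1f_2f_3=z^b$, where $f_i$ is conjugate to a translation for $i\in J$.
\item Either $b=1$ and $(\theta_i)$ satisfies $(*)$, or $b=2$ and $(1-\theta_i)$ satisfies $(*)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:open}
Let $\rho:V\to\HZ$ satisfy $\rho(h)=z$, and put $\theta_i=\tau(\rho(x_i))$. Suppose that $\theta_1$ is irrational. Then for every $\theta_1'$ close enough to $\theta_1$ there is another such homomorphism, with translation numbers $(\theta_1',\theta_2,\theta_3)$. The same holds for the other two indices.
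\end{lemma}

\begin{proof}
Write $f_i=\rho(x_i)$, and note that $1\notin J$. If no $\theta_i$ is an integer, apply Theorem~\ref{thm:JN} to the fractional parts. The inequality in $(*)$ involving $\theta_1$ is strict, so it persists.

Now suppose that $\theta_j\in\Z$. Then $j\notin J$, and $f_j(p)=p+\theta_j$ for some $p$. Solve the relation $f_1f_2f_3=1$ for $f_j$. The condition $f_j(p)=p+\theta_j$ then involves the value of $f_1$ at a single point $q$. Let $\varphi_s$ be a flow in $\HZ$ that fixes $q+\Z$ and moves all other points to the right for $s>0$. Replace $f_1$ by $f_1\varphi_s$ and redefine $f_j$ by the relation. This does not change $\theta_2$ or $\theta_3$. Since $f_1(q)\notin q+\Z$, we have $(f_1\varphi_s)^2>f_1^2$ everywhere for $s>0$, and the opposite inequality for $s<0$. So the continuous function $s\mapsto\tau(f_1\varphi_s)$ takes values on both sides of $\theta_1$.
\end{proof}

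The next proposition is the key step.

\begin{proposition}\label{prop:horizontal}
Let $V$ be the group of a piece with boundary. Let $\rho:V\to\HZ$ satisfy $\rho(h)=z$ and $\tau(\rho(x_i))\in\Q$ for all $i$, and let $k$ be a non-zero integer. Mark each $T_i$, $i\notin J$, by $\frac1k\,\tau\circ\rho$. Then $V$ is flexible.
\end{proposition}

\begin{proof}
Let $\wh V$ act on $\R$ by $\rho$ and $t\mapsto z^k$. If $k<0$, reverse the orientation of the line, so that $t$ moves points to the right. The central element $u:=h^kt^{-1}$ acts trivially. Fix $i\notin J$ and an order on $K:=\ker\wh\tau_i\cong\Z^2$.

Since $u\in K$, the image of $K$ in $\HZ$ is a torsion-free quotient of $K/\langle u\rangle$, and so is cyclic. Its generator has translation number zero, so $K$ fixes a point $p$. Let $S$ be the stabilizer of $p$ in $\wh V$. Then
$$S\cap\wh T_i=K\qquad\text{and}\qquad S\cap\langle h,t\rangle=\langle u\rangle .$$

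By the second equality, $S/\langle u\rangle$ embeds in $O:=\wh V/\langle h,t\rangle$. The group $O$ is the free product of the two cyclic groups generated by the $x_j$ with $j\neq i$. Also $S/\langle u\rangle$ is torsion-free, as it embeds in $\wh V/\langle u\rangle\cong V$. By Kurosh's theorem it is free. Hence $S$ is the direct product of a free group and $\Z$, and admits a bi-invariant order $<$.

Choose $c\in K\setminus\langle u\rangle$. Its image in $O$ is a non-trivial power of $x_i$. Since $x_i^{-1}$ is a product of generators of the two free factors, the centralizer of this power in $O$ is $\langle x_i\rangle$. Therefore the centralizer of $c$ in $S$ is $S\cap\wh T_i=K$. Now $S$ acts on $(S,<)$ by conjugation, preserving the order, and $K$ is the stabilizer of $c$. (This way of making centralizers convex is standard; see \cite{ADS}.) So the given order extends lexicographically from $K$ to $S$, and then from $S$ to $\wh V$ using the action on $\R$.

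In the resulting order $t$ is positive and cofinal. The translation number can be computed on the orbit of $p$, so it equals $\frac1k\,\tau\circ\rho$ on $V$. Thus the order is admissible, and it restricts to the prescribed one on $\wh T_i$.
\end{proof}

\subsection{Vertical pieces}

\begin{proposition}\label{prop:vertical}
Let $V$ be the group of a piece with $1,2\notin J$, and let $\theta\in\Q\setminus\{0\}$. Mark $T_1$ and $T_2$ by
$$\tau_1(h)=\tau_2(h)=0,\qquad \tau_1(x_1)=\theta,\qquad\tau_2(x_2)=-\theta .$$
\begin{enumerate}
\item If $3\in J$, then $V$ is flexible.
\item If $3\notin J$, then $V*_{T_3}P$ is flexible for every left orderable group $P$ containing $T_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be the abelianization of $\wh V$. It is free abelian on $x_1,x_3,h,t$ in case 2. In case 1 it is the quotient of that group by $a_3x_3=b_3h$, which is still torsion-free. In both cases the subgroups $\wh T_i$, $i\notin J$, inject into $L$. Define $\wh\tau:L\to\Q$ by $x_1\mapsto\theta$, $t\mapsto1$ and $x_3,h\mapsto0$. It extends $\wh\tau_1$ and $\wh\tau_2$.

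Any order on $\ker\wh\tau$ extends lexicographically to $L$, using $\wh\tau$. It then lifts to $\wh V$, using any order on the commutator subgroup. We call such orders on $\wh V$ \emph{linear}. They are admissible. A conjugate of a linear order is linear, and induces the same order on $L$.

By symmetry it is enough to extend a given order on $K:=\ker\wh\tau_1$. Recall that in a torsion-free abelian group, every subsemigroup that avoids $0$ is contained in a positive cone.

{\bf Case 1.} Extend the order from $K$ to $\ker\wh\tau$, and take an associated linear order.

{\bf Case 2.} Let $E$ be the set of orders on $T_3$ that extend to $P$. It is non-empty and closed under reversal. Suppose that an order on $K$ and an order on $T_3$ give $h$ the same sign. Since $K\cap T_3=\langle h\rangle$ in $L$, the semigroup generated by the two positive cones avoids $0$. So the two orders have a common extension to $\ker\wh\tau$.

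Let $\mathcal N_1$ be the normal family of linear orders on $\wh V$ whose restriction to $T_3$ lies in $E$. By the previous paragraph, every order in $E$ and every order on $K$ is the restriction of a member of $\mathcal N_1$. Let $\mathcal N_2$ be the normal family of all orders on $\wh P$ in which $gt^n$ is positive whenever $g\in P$ and $n>0$. Both families restrict on $\wh T_3$ to the lexicographic extensions of the orders in $E$. By Theorem~\ref{thm:BG}, every order in $\mathcal N_1$ has a common extension with some order in $\mathcal N_2$. The element $t$ is cofinal in both factors, and hence in the amalgam. So this extension is admissible.
\end{proof}

\section{Gluing and the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly 3 implies 2. If 2 holds, then $G$ has a non-trivial homomorphism to the left orderable group $\HZ$, and 1 follows from \cite[Theorem 1.1]{BRW}. It remains to show that 1 implies 3. Let $G=\pi_1(W)$, and fix an order on $G$.

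If there is a surjection $\phi:G\to\Z$, order $\wh G$ lexicographically using the homomorphism $gt^n\mapsto n+\sqrt2\,\phi(g)$. The dynamical realization embeds $G$ in $\HZ$, and some element has irrational translation number. So 3 holds.

From now on $H_1(W)$ is finite. It suffices to embed $G$ in $\HZ$ with $\tau$ not identically zero. Indeed, a global fixed point on the circle would make $\tau$ a homomorphism $G\to\Z$.

\medskip
{\bf Step 1: cutting into pieces.} As $H_1(W)$ is finite, the JSJ graph is a tree, and each Seifert base is a sphere or a projective plane with special points. Since $G$ is infinite and $W$ is irreducible, a spherical base has at least three special points. Likewise a projective base has at least two, unless it is a M\"obius band without cone points.

From each projective base, cut off such a M\"obius band, if it is not one already. The part of $W$ above the band is the twisted $I$-bundle over the Klein bottle. This also fibers over a disc with two cone points of order $2$, so it is a piece. Now cut each spherical base along curves with at least two special points on each side, for as long as possible. This writes $W$ as a union of pieces glued along incompressible tori.

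Thus $G$ is the fundamental group of a finite tree of groups. The vertex groups $V_v$ are groups of pieces, with fibers $h_v$, and the edge groups $T_e$ are their peripheral subgroups. The order on $G$ gives a slope $\ell_e$ on each $T_e$, and makes each vertex horizontal or vertical. If the tree is a single vertex, Lemma~\ref{lem:dichotomy} gives the required embedding. So we assume that it has an edge.

\medskip
{\bf Step 2: choosing a subtree.} Say that an edge $e$ is \emph{low} at an endpoint $v$ if $v$ is vertical and $\ell_e(h_v)\neq0$. We claim that there is a vertex $v_0$ with the following property: a reduced path from $v_0$ that never leaves a vertex by an edge low at that vertex also never enters a vertex by an edge low at that vertex.

Start at any vertex. If the property fails, follow an offending path up to a vertex that it enters by a low edge, and start again from there. The next offending path cannot begin with that edge. So the concatenation of these paths is reduced, and the process stops because the tree is finite. This proves the claim.

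Grow a subtree $A$ outwards from $v_0$. At a horizontal vertex include all the edges. At a vertical vertex $v$ include exactly two edges with $\ell_e(h_v)=0$, one of them being the edge by which $v$ was reached if $v\neq v_0$. This is possible by the claim and Lemma~\ref{lem:dichotomy}. The subtree $A$ has at least one edge.

Every edge that leaves $A$ is the third edge of a vertical vertex $v$. For such $v$, let $H_v:=V_v*_{T_e}P_v$, where $e$ is the third edge and $P_v\leq G$ is the group of the branch beyond it. For the other vertices of $A$, let $H_v:=V_v$. Then $G$ is the tree product of the groups $H_v$ over the edge groups of $A$.

\medskip
{\bf Step 3: making the slopes rational.} For each horizontal $v\in A$, Lemma~\ref{lem:dichotomy} gives $\rho_v:V_v\to\HZ$ with $\rho_v(h_v)=z$, such that $\tau\circ\rho_v$ is proportional to $\ell_e$ on every adjacent edge group. If an edge of $A$ has a vertical endpoint, its slope vanishes on a fiber, so it is rational.

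Suppose that $e$ is an edge of $A$ with irrational slope. Then both endpoints $v,w$ are horizontal. By Lemma~\ref{lem:open}, we can replace $\ell_e$ by a nearby rational slope and modify $\rho_v$ and $\rho_w$ to match it, without changing any other slope. After finitely many such moves all slopes on $A$ are rational. The new $\rho_v$ need not be injective or come from the original order, and we will use neither property.

\medskip
{\bf Step 4: choosing the scales.} We look for non-zero homomorphisms $\tau_e:T_e\to\Q$ proportional to $\ell_e$, for the edges $e$ of $A$, subject to two conditions.
\begin{enumerate}
\item[(a)] At each horizontal vertex $v$ there is $c_v\in\Q\setminus\{0\}$ with $\tau_e=c_v\,\tau\circ\rho_v$ on all adjacent edge groups.
\item[(b)] At each vertical vertex, label the generators cyclically so that its two edges $e_1,e_2$ in $A$ have indices $1,2$. Then $\tau_{e_1}(x_1)=-\tau_{e_2}(x_2)$.
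\end{enumerate}
At any vertex, a choice of $\tau_e$ on one adjacent edge determines a solution on the others. Since $A$ is a tree, a global solution exists. Divide it by a common multiple of the numerators of the $c_v$. Then each $c_v$ has the form $1/k_v$ with $k_v$ a non-zero integer.

\medskip
{\bf Step 5: gluing.} Mark each $H_v$ by the $\tau_e$ of the adjacent edges in $A$. It is flexible, by Proposition~\ref{prop:horizontal} if $v$ is horizontal and by Proposition~\ref{prop:vertical} if $v$ is vertical. Applying Proposition~\ref{prop:glue} one edge at a time, we find that $G$ is flexible. In particular $\wh G$ has an admissible order. Its dynamical realization embeds $G$ in $\HZ$, with translation number $\tau_e\neq0$ on $T_e$ for each edge $e$ of $A$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first statement is the implication from 1 to 2. For the second, a graph rational homology sphere is an L-space if and only if its group is not left orderable \cite{BC,HRRW}. By Theorem~\ref{thm:main} and \cite[Theorem 1.1]{BRW}, the group is left orderable if and only if it has a non-trivial homomorphism to $\HZ$.
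\end{proof}

\section{Smooth actions and the proof of Theorem \ref{thm:smooth}}

In Proposition~\ref{prop:horizontal} the central element $u=h^kt^{-1}$ ends up acting non-trivially while having fixed points. We now recall why this cannot happen in class $C^{1+\alpha}$. We use the following form of Sacksteder's theorem.

\begin{theorem}[{Deroin--Kleptsyn--Navas \cite[Th\'eor\`eme F]{DKN}}]\label{thm:DKN}
Let $\Gamma\leq\operatorname{Diff}^1_+(\mathbf{S}^1)$ preserve no probability measure. Then some element of $\Gamma$ has fixed points, all of which are hyperbolic.
\end{theorem}

The next lemma is a variant of Kopell's lemma. We include the short proof.

\begin{lemma}\label{lem:center}
Let $\Gamma\leq\operatorname{Diff}^{1+\alpha}_+(\mathbf{S}^1)$ preserve no probability measure. Then every central element $u$ of $\Gamma$ has finite order.
\end{lemma}

\begin{proof}
If $u$ had irrational rotation number, its unique invariant probability measure would be $\Gamma$-invariant. So after passing to a power we may assume that $u$ has a fixed point, and we must show that $u$ is the identity. Let $g$ be given by Theorem~\ref{thm:DKN}. The set $\Fix(g)$ is finite and $u$-invariant, so $u$ fixes it pointwise.

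Let $p\in\Fix(g)$, placed at $0$ in a chart. Replacing $g$ by its inverse if necessary, assume that $\lambda=g'(p)<1$. Since $g'$ is H\"older, the maps $\lambda^{-n}g^n$ converge near $p$ to a $C^1$ coordinate in which $g(x)=\lambda x$. In this coordinate $u(x)=\lambda^{-n}u(\lambda^nx)$ for all $n$, and so $u(x)=u'(p)x$. Consequently, if $u'(p)=1$, then $u$ is the identity near $p$. As it commutes with $g$, it is then the identity on both components of $\mathbf{S}^1\setminus\Fix(g)$ adjacent to $p$.

The set $\Fix(u)$ is non-empty and $\Gamma$-invariant, so it is infinite. Thus it contains a point outside $\Fix(g)$, whose $g$-orbit accumulates on some $p\in\Fix(g)$. This gives $u'(p)=1$. The previous paragraph now shows that $u'=1$ at the neighbouring fixed points of $g$ as well. Going around the circle, we conclude that $u$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
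Let $T=\langle\mu,h\rangle=\langle\mu',h'\rangle$, so that $G_k=B*_TB'$.

\medskip
{\bf Left orderability.} The trefoil complement is a piece, with cone points of orders $2$ and $3$. The action of $B/\langle h\rangle=\mathrm{PSL}_2(\Z)$ on the projective line lifts to a homomorphism $B\to\HZ$ with $h\mapsto z$. In it $\mu$ is a lift of a parabolic element, and has fixed points. Mark $T$ by $\mu\mapsto0$ and $h\mapsto1$. This marking also sends $\mu'\mapsto0$ and $h'\mapsto1$. By Proposition~\ref{prop:horizontal} both $B$ and $B'$ are flexible, and by Proposition~\ref{prop:glue} so is $G_k$. In particular $G_k$ is left orderable.

\medskip
{\bf Smooth representations.} Consider a homomorphism $G_k\to\DZ$, which we omit from the notation.

Suppose first that $h$ fixes a point $p$. The group $B$ is generated by $\sigma_1\sigma_2$ and $\sigma_1\sigma_2\sigma_1$, which are roots of $h$. So $B$ fixes $p$. In particular $h'\in T$ fixes $p$, and by the same argument so does $B'$. Thus $G_k$ acts by $C^1$ diffeomorphisms on $[p,p+1]$. Its abelianization is finite, so the action is trivial by Thurston's stability theorem \cite{Thurston}. The same holds if $h'$ has a fixed point.

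It remains to rule out the case where $\tau(h)$ and $\tau(h')$ are both non-zero. If $\tau(\mu)>0$, then the conjugate elements $\sigma_1$ and $\sigma_2$ move every point to the right, and hence so does $h$. The same holds with signs reversed. So $\tau(\mu)\tau(h)\geq0$, and likewise $\tau(\mu')\tau(h')\geq0$. Since $\tau$ is additive on $T$, we get
$$0\leq\tau(\mu')\tau(h')=-\tau(\mu)\tau(h)-k\,\tau(\mu)^2 .$$
As $k\geq 1$, this forces $\tau(\mu)=\tau(\mu')=0$, and so $\tau(h')=\tau(h)$.

If $B$ preserved a probability measure on the circle, $\tau$ would be a homomorphism on $B$, and we would have $\tau(h)=6\tau(\mu)=0$. So $B$ preserves none, and neither does $B'$. By Lemma~\ref{lem:center}, both $h$ and $h'$ have finite order on the circle. Hence for some $n\geq1$ both $h^n$ and $(h')^n$ act as integer translations. They have the same translation number, so they coincide. Therefore $\mu^{kn}=h^{-n}(h')^n$ acts trivially, and so does $\mu$, since $\HZ$ is torsion-free. But $\mu$ normally generates $B$, which contradicts $\tau(h)\neq0$.
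\end{proof}

\end{document}
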